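# Critical Euler–Plateau disks are planar: a proof by Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruber, Pámpano and Toda proved that a disk critical for the Euler–Plateau energy with nonzero elastic modulus is planar and bounded by an area-constrained elastica. We derive this from the Codazzi equations by one application of Stokes' theorem in an arbitrary parametrization. The proof uses no conformal coordinates, no complex analysis, and no information about the set of umbilics.

## 1. Introduction

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary. Let $X:\Sigma\to\mathbb R^3$ be an immersion, of class $C^2$ up to the boundary, whose boundary curves are $C^4$ in arc length $s$. Write $\nu$ for the unit normal, $\mathrm{II}$ for the second fundamental form, and $H,K$ for the mean and Gaussian curvatures.

Along $\partial\Sigma$, let $T$ be the unit tangent and $n$ the outward unit conormal. A prime on a boundary quantity denotes $d/ds$. With the signs of [1], put
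$$\kappa=|T'|,\qquad \kappa_g=T'\cdot n,\qquad \kappa_n=T'\cdot\nu=\mathrm{II}(T,T).$$
For constants $\sigma>0$, $\alpha\ge0$ and $\beta,\eta\in\mathbb R$, the Euler–Plateau energy with elastic modulus is
$$E[X]=\sigma\int_\Sigma dA+\eta\int_\Sigma K\,dA+\oint_{\partial\Sigma}(\alpha\kappa^2+\beta)\,ds .$$
The immersion is *critical* if $\frac{d}{dt}\big|_{t=0}E[X+tY]=0$ for every smooth $Y:\Sigma\to\mathbb R^3$.

**Theorem** (Gruber–Pámpano–Toda [1, Theorem 4.1]). *Let $\eta\ne0$, let $\Sigma$ be the closed disk, and let $X$ be critical. Then $X(\Sigma)$ lies in a plane, and its boundary curve is an area-constrained elastica, that is,*
$$2\alpha\kappa_g''+(\alpha\kappa_g^2-\beta)\kappa_g+\sigma=0. \tag{1}$$

In particular, if $X$ is an embedding, as assumed in [1], then $X(\Sigma)$ is the planar domain bounded by this curve.

### Previous proofs

The main point is that a minimal disk with $\kappa_n=0$ on its boundary is planar. Two methods are known for statements of this kind. Both descend from Hopf [3].

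1. **Global conformal coordinates.** Nitsche's method [4] parametrizes the surface conformally by the closed unit disk and applies function theory to $z^2\Phi$, where $\Phi\,dz^2$ is the holomorphic Hopf differential. This is the proof in [1] and its sequel [2], and it is the simplest earlier proof I know. Brander and López [5, Theorem 1] had obtained the geometric statement in this way for constant mean curvature disks with analytic boundary. The last step is short, but it rests on the existence of isothermal coordinates, on uniformization, and on boundary regularity of the uniformizing map.

2. **Counting umbilics.** One proves that umbilics are isolated, both inside and on the boundary, estimates their indices from local expansions, and applies the Poincaré–Hopf theorem. See Choe [6] and, for a recent anisotropic version, Lu and Xia [7]. These papers treat boundaries that are lines of curvature. For minimal disks, passing to the conjugate surface turns that condition into $\kappa_n=0$.

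### What is new

The contribution is the proof of the Lemma in Section 2, which needs neither the conformal parametrization nor the analysis of umbilics. It consists of the inequality $4ab\ge-(a-b)^2$, a winding number on one small circle, and Stokes' theorem with a cutoff. The cutoff removes the boundary and all umbilics at once.

For smooth $X$, no existence, regularity or unique continuation theorem for differential equations is used. If $X$ is only $C^2$, we use one classical fact so that the Codazzi equations make sense: a $C^2$ solution of the minimal surface equation on an open set is smooth (iterate [9, Theorem 6.17]).

Section 3 deduces the Theorem directly from the energy, without using any result of [1]. Section 4 is not needed for the Theorem. It shows that the same Lemma also gives the results of [1] on axially symmetric surfaces and on surfaces of arbitrary genus.

Two ingredients have antecedents. The doubling of the angle in Step 2 below is Hopf's observation. The use of a Jacobian bound $J_f\ge-C|f|^2$ to rule out negative degree appears in work of Kangasniemi and Onninen on quasiregular values [8, §4.1]. We use none of their results.

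## 2. The lemma

**Lemma.** *Let $X:\Sigma\to\mathbb R^3$ be minimal. Let $V$ be a smooth vector field on $\Sigma$ whose only zero is an interior point $p$. Suppose that $V=x\partial_y-y\partial_x$ in some positively oriented coordinates centered at $p$. If $\mathrm{II}(V,V)=0$ on $\partial\Sigma$, then $\mathrm{II}=0$ at $p$.*

The coordinates need not be related to the metric in any way.

**Proof.** On $\Sigma\setminus\{p\}$ take the positive orthonormal frame $e_1=V/|V|,\ e_2$. Define the 1-form $\omega$ by $\nabla e_1=\omega\,e_2$, so that $\nabla e_2=-\omega\,e_1$. Since $H=0$, in this frame
$$\mathrm{II}=\begin{pmatrix}u&-v\\-v&-u\end{pmatrix},\qquad\text{and } u=0\text{ on }\partial\Sigma .$$
The functions $u,v$ and the form $\omega$ are continuous up to $\partial\Sigma$, and $u,v$ are $C^1$ in the interior. Write $u_j=du(e_j)$, $v_j=dv(e_j)$ and $\omega_j=\omega(e_j)$.

*Step 1: an inequality.* The first row of $\nabla\mathrm{II}$ is $(du+2v\omega,\ -dv+2u\omega)$, and this matrix is again symmetric and trace-free. So the Codazzi equations $(\nabla_{e_1}\mathrm{II})(e_2,\cdot)=(\nabla_{e_2}\mathrm{II})(e_1,\cdot)$ read
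$$u_1-v_2=-2(v\omega_1+u\omega_2),\qquad u_2+v_1=2(u\omega_1-v\omega_2).$$
Hence
$$u_1v_2-u_2v_1\ \ge\ -\tfrac14(u_1-v_2)^2-\tfrac14(u_2+v_1)^2\ =\ -(u^2+v^2)|\omega|^2. \tag{2}$$

*Step 2: a winding number.* Suppose that $\mathrm{II}\neq0$ at $p$. Choose a small closed coordinate disk $B$ centered at $p$ on which $\mathrm{II}$ has no zero. Wherever $(u,v)\ne(0,0)$, let $\psi$ be the polar angle of $(u,v)$. Its differential is the closed form
$$d\psi=\frac{u\,dv-v\,du}{u^2+v^2}.$$

Orthonormalize $\partial_x,\partial_y$ to get a frame on all of $B$, and let $(u_0,v_0)$ be the corresponding entries of $\mathrm{II}$. If $e_1,e_2$ is this frame rotated by $\vartheta$, then
$$u=u_0\cos2\vartheta-v_0\sin2\vartheta,\qquad v=u_0\sin2\vartheta+v_0\cos2\vartheta .$$
Going once counterclockwise around $\partial B$, the angle $\vartheta$ of $V=x\partial_y-y\partial_x$ increases by $2\pi$. The vector $(u_0,v_0)$ has winding number zero, because it has no zero in $B$. Thus $\psi$ increases by $4\pi$.

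*Step 3: Stokes' theorem.* Fix a smooth nondecreasing function $\rho$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. On $\Omega=\Sigma\setminus\operatorname{int}B$ put
$$\lambda_\varepsilon=\rho(u/\varepsilon)\,d\psi\qquad(\varepsilon>0),$$
understood as zero where $u<\varepsilon$. This form vanishes near $\partial\Sigma$ and near every zero of $\mathrm{II}$. Since $t\rho'(t)\ge0$ for all $t$, inequality (2) gives
$$d\lambda_\varepsilon=\frac u\varepsilon\,\rho'\!\Big(\frac u\varepsilon\Big)\,\frac{du\wedge dv}{u^2+v^2}\ \ge\ -\frac u\varepsilon\,\rho'\!\Big(\frac u\varepsilon\Big)\,|\omega|^2\,dA .$$
Apply Stokes' theorem, which by smoothing holds for sums of forms $f\,dg$ with $f,g\in C^1$. With $C=2\max\rho'\cdot\max_\Omega|\omega|^2$, we get
$$\oint_{\partial B}\lambda_\varepsilon=-\int_\Omega d\lambda_\varepsilon\ \le\ C\,\operatorname{Area}\big(\Omega\cap\{0<u\le2\varepsilon\}\big).$$

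Let $\varepsilon\downarrow0$. The sets on the right decrease to the empty set, so the right side tends to $0$. By bounded convergence and Step 2, the left side tends to
$$\oint_{\partial B}\mathbf 1_{\{\cos\psi>0\}}\,d\psi=\int_0^{4\pi}\mathbf 1_{\{\cos t>0\}}\,dt=2\pi .$$
So $2\pi\le0$, a contradiction. ∎

## 3. Proof of the Theorem

Write $\delta$ for the derivative at $t=0$ along $X+tY$. We use the first variation of area and the Gauss–Bonnet formula:
$$\delta\!\int_\Sigma dA=-2\int_\Sigma H\,\nu\cdot Y\,dA+\oint n\cdot Y\,ds,\qquad \int_\Sigma K\,dA=2\pi\chi(\Sigma)+\oint\kappa_g\,ds .$$
Only part (b) uses that $\Sigma$ is a disk.

**(a) $H=0$ and $\kappa_n=0$.** Let $Y$ vanish on $\partial\Sigma$, so that the boundary curve stays fixed. The conormal of $X+tY$ is the normalized component of $n+t\,\partial_nY$ orthogonal to $T$. Therefore $\delta n=(\nu\cdot\partial_nY)\nu$ and $\delta\kappa_g=\kappa_n\,\nu\cdot\partial_nY$. Criticality gives
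$$0=-2\sigma\int_\Sigma H\,\nu\cdot Y\,dA+\eta\oint\kappa_n\,\nu\cdot\partial_nY\,ds .$$
Fields supported in the interior give $H=0$.

Next take $Y=fW$, where $W$ is any smooth field and $f$ is a smooth function with $f=0$ and $\partial_nf\neq0$ on $\partial\Sigma$. Then $\eta\oint\kappa_n(\partial_nf)\,\nu\cdot W\,ds=0$ for all $W$. Since $\eta\ne0$, we get $\kappa_n=0$.

**(b) The disk is planar.** Given an interior point $p$, choose an orientation-preserving diffeomorphism of the closed unit disk that sends $0$ to $p$. Let $V$ be the image of $x\partial_y-y\partial_x$. It is tangent to the boundary, so $\mathrm{II}(V,V)=|V|^2\kappa_n=0$ there. By the Lemma, $\mathrm{II}=0$ at $p$. As $p$ was arbitrary, $\nu$ is constant and $X(\Sigma)$ lies in a plane.

**(c) The boundary satisfies (1).** For any $Y$, differentiating the arc length element and the unit tangent gives
$$\delta(ds)=(T\cdot Y')\,ds,\qquad \delta(T')=Y''-(T\cdot Y')'\,T-2(T\cdot Y')\,T'. \tag{3}$$
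Put $J=2\alpha T''+(3\alpha\kappa^2-\beta)T$. Then
$$\delta\oint(\alpha\kappa^2+\beta)\,ds=\oint\big(2\alpha\,T'\cdot Y''+(\beta-3\alpha\kappa^2)\,T\cdot Y'\big)\,ds=-\oint J\cdot Y'\,ds. \tag{4}$$

Now take $Y$ parallel to the plane of the surface. Then $K$ stays zero, so criticality gives $J'+\sigma n=0$. In the plane, $T'=\kappa_gn$ and $n'=-\kappa_gT$. Hence
$$J=(\alpha\kappa_g^2-\beta)T+2\alpha\kappa_g'\,n,\qquad J'=\big(2\alpha\kappa_g''+(\alpha\kappa_g^2-\beta)\kappa_g\big)n .$$
This proves (1) and completes the proof of the Theorem. ∎

## 4. Other topologies

The following statements are Corollary 3.10 and Theorem 3.9 of [1]. They are proved there with the Weierstrass representation, or alternatively with the Hopf differential or the Cauchy–Kovalevskaya theorem. Write $\tau_g=\mathrm{II}(T,n)$ for the geodesic torsion of the boundary.

**Corollary.** *Let $\eta\neq0$ and let $X:\Sigma\to\mathbb R^3$ be critical, with $\Sigma$ of any topological type.*

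1. *If $X$ is axially symmetric, its image is a round planar disk whose boundary satisfies (1).*
2. *Suppose that on some boundary component $\tau_g$ has a zero and $2\alpha\kappa_g+\eta$ is not identically zero. Then $X(\Sigma)$ is planar and every boundary curve satisfies (1).*

**Proof.** By (a), $H=0$ and $\kappa_n=0$. We first show:

$(*)$ *If $\tau_g=0$ on an open arc $\Gamma\subset\partial\Sigma$, then $X(\Sigma)$ is planar, and hence (1) holds by (c).*

Note that $\mathrm{II}=0$ on $\Gamma$. Fix an interior point $p$ and a closed coordinate half-disk $U$ with $p\notin U$ whose straight side lies in $\Gamma$. By general position, there is a smooth vector field with finitely many zeros that is nonzero and tangent along $\partial\Sigma$ and equals $x\partial_y-y\partial_x$ near $p$. Move all its zeros other than $p$ into the interior of $U$, using a diffeomorphism that is the identity near $p$ and $\partial\Sigma$.

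Near the semicircular side of $U$ the field is nonzero. So in the coordinates of $U$ it equals $e^a(\cos b,\sin b)$ there, with $a,b$ smooth. Extend $a,b$ smoothly over $U$ and redefine the field on $U$ by this formula. The resulting field $V$ vanishes only at $p$. At each boundary point, either $V$ is tangent to the boundary or $\mathrm{II}=0$. The Lemma gives $\mathrm{II}=0$ at $p$, which proves $(*)$.

*Part 1.* The boundary curves are parallels, hence lines of curvature, so $\tau_g=0$. By $(*)$ the surface is a round planar disk or annulus. On an annulus with radii $r<R$, we would have $\kappa_g=1/r$ on the inner circle and $\kappa_g=-1/R$ on the outer one. Then (1) would give
$$\alpha/r^2+\sigma r=\beta=\alpha/R^2-\sigma R,$$
which is impossible because $\alpha\ge0$ and $\sigma>0$.

*Part 2.* Put $m=2\alpha\kappa_g+\eta$. Since $\kappa_n=0$,
$$T'=\kappa_gn,\qquad \nu'=-\tau_gn,\qquad n'=-\kappa_gT+\tau_g\nu .$$
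For arbitrary $Y$ we have $T'\cdot\delta n=\kappa_g\,n\cdot\delta n=0$. So (3) gives
$$\delta\oint\kappa_g\,ds=\oint(n\cdot Y''-\kappa_g\,T\cdot Y')\,ds=-\oint\tau_g\,\nu\cdot Y'\,ds .$$
With (4), criticality becomes $\oint(\sigma\,n\cdot Y-F\cdot Y')\,ds=0$, where
$$F=J+\eta\tau_g\nu=(\alpha\kappa_g^2-\beta)T+m'n+m\tau_g\nu .$$
Thus $F$ is $C^1$ and $F'=-\sigma n$. It follows that $(m\tau_g)'=(F\cdot\nu)'=-m'\tau_g$, and so $(m^2\tau_g)'=0$.

On the given component $\tau_g$ has a zero, so $m^2\tau_g\equiv0$ there. Hence $\tau_g=0$ on an open arc where $m\ne0$, and $(*)$ applies. ∎
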